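# A short proof of the Dumitrescu–Sharir–Tóth bound on unit-area triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumitrescu, Sharir and Tóth proved that $n$ points in the plane span $O(n^{44/19})$ triangles of unit area. We give a short proof of the slightly stronger bound $O(n^{37/16})$. It uses the Szemerédi–Trotter theorem once, one product of $2\times2$ matrices, and the Cauchy–Schwarz inequality twice.

## 1. Known results and what is new

Oppenheim asked in 1967 how many triangles of unit area can be spanned by $n$ points in the plane. Erdős and Purdy [3] constructed sets with $\Omega(n^2\log\log n)$ such triangles and proved the upper bound $O(n^{5/2})$. Pach and Sharir [4] deduced $O(n^{7/3})$ from the following theorem, which is the only result our proof quotes.

**Szemerédi–Trotter theorem [6].** *There is an absolute constant $C$ such that $n$ points and $m$ lines in $\mathbb R^2$ have at most $C\big((nm)^{2/3}+n+m\big)$ incidences.*

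I know of three proofs that go below the exponent $7/3$. Each uses Szemerédi–Trotter together with an incidence estimate for an auxiliary family of curves or surfaces.

| Source | Exponent | Tools beyond Szemerédi–Trotter |
|---|---|---|
| Dumitrescu, Sharir and Tóth [2] | $44/19$ | Tangencies with a four-parameter family of hyperbolas, a topological graph drawn along them, and the Crossing Lemma |
| Apfelbaum and Sharir [1] | $9/4+\varepsilon$ | Irreducibility and asymptotes of cubic curves, Bézout's theorem, the Kővári–Sós–Turán theorem, and cuttings in $\mathbb R^3$ |
| Raz and Sharir [5] | $20/9$ | The Solymosi–de Zeeuw incidence theorem for surfaces in $\mathbb R^4$, and a case analysis verifying its hypotheses |

The first row is the main theorem of [2]. The last is the best bound I know. The argument of [1], stopped before the cuttings, already gives the exponent $30/13$, but it still needs the whole analysis of cubics.

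**Theorem.** *Any $n$ points in $\mathbb R^2$ span $O(n^{37/16})$ triangles of unit area.*

Since $37/16=703/304<704/304=44/19$, this implies the main theorem of [2] at full strength.

The exponent is not a record; what is new is the proof. It replaces the tools in the last column by Cauchy–Schwarz and the fact that a nonzero polynomial of degree at most six has at most six roots. It needs no graph drawing, space decomposition, algebraic geometry or general-position assumption.

Two ideas are borrowed. The split according to rich "top lines" is from [2]. Counting matching pairs of point–line incidences is from [1], where the shear below appears as a formula for slopes. The new step is to compose two shears and compare the trace of the product with one of its entries.

## 2. A lemma on shears

Write $[u,v]=u_1v_2-u_2v_1$. A *direction* is a one-dimensional subspace of $\mathbb R^2$, so invertible linear maps permute directions. For a vector $w=(x,y)$, define the shear

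$$
T_w(u)=u-[w,u]\,w,\qquad\text{that is,}\qquad
T_w=\begin{pmatrix}1+xy&-x^2\\ y^2&1-xy\end{pmatrix}.
$$

It has determinant $1$. Its connection with triangles is immediate from the definition:

$$
[b-a,\,c-a]=1\quad\Longrightarrow\quad T_{b-a}(c-a)=c-b. \tag{1}
$$

**Lemma.** *Fix points $a\ne a'$, and put $M_b=T_{b-a'}\,T_{b-a}^{-1}$. For any directions $\varphi,\psi,\varphi',\psi'$ with $\varphi\neq\psi$, at most six points $b$ satisfy $M_b\varphi=\varphi'$ and $M_b\psi=\psi'$.*

*Proof.* An affine change of coordinates with determinant $1$ preserves $[\cdot,\cdot]$, so we may assume $a=(0,0)$ and $a'=(-1,0)$. For $b=(x,y)$,

$$
\begin{aligned}
M_b&=\begin{pmatrix}1+(x+1)y&-(x+1)^2\\ y^2&1-(x+1)y\end{pmatrix}
\begin{pmatrix}1-xy&x^2\\ -y^2&1+xy\end{pmatrix}\\[4pt]
&=\begin{pmatrix}1+y+(x+1)y^2&-(2x+1)-x(x+1)y\\ y^3&1-y-xy^2\end{pmatrix}.
\end{aligned}
$$

The trace is $2+y^2$ and the lower-left entry is $y^3$, and these determine $y$. Then $x$ is determined by the lower-right entry if $y\ne0$, and by the upper-right entry if $y=0$. Thus $M_b$ determines $b$.

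Fix one solution $b_0$, if there is any. For every solution $b$, the matrix $M_{b_0}^{-1}M_b$ fixes $\varphi$ and $\psi$ and has determinant $1$, so it acts on them by scalars $\lambda$ and $\lambda^{-1}$. Hence $M_b=\lambda P+\lambda^{-1}Q$ for matrices $P,Q$ independent of $b$.

The trace and the lower-left entry of $M_b$ therefore have the forms $\alpha\lambda+\beta\lambda^{-1}$ and $\gamma\lambda+\delta\lambda^{-1}$, with $\alpha,\beta,\gamma,\delta$ independent of $b$. Since $(y^2)^3=(y^3)^2$,

$$
(\alpha\lambda-2+\beta\lambda^{-1})^3=(\gamma\lambda+\delta\lambda^{-1})^2 .
$$

This is not an identity in $\lambda$. If it were, the coefficients of $\lambda^{\pm3}$ would give $\alpha=\beta=0$, and then those of $\lambda^{\pm2}$ would give $\gamma=\delta=0$, leaving $-8=0$. Multiplying by $\lambda^3$, we see that $\lambda$ is a root of a fixed nonzero polynomial of degree at most six. Each root determines $M_b$, and hence at most one $b$. ∎

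## 3. Proof of the theorem

Let $S$ be a set of $n$ points. After rescaling, it suffices to bound the number $U$ of triples $(a,b,c)\in S^3$ with $[b-a,c-a]=1$.

**Rich lines.** Put $k=n^{5/16}$. We may assume that $n$ is large enough that $k\ge\max(2,2C)$. Call a line *rich* if it contains at least $k$ points of $S$. Let $D_a$ be the set of directions of the rich lines through $a$, and let $N=\sum_{a\in S}|D_a|$ be the number of incidences with rich lines.

There are at most $N/k$ rich lines, so Szemerédi–Trotter gives $N\le C\big((nN/k)^{2/3}+n+N/k\big)$. Therefore

$$
N=O(n^2/k^2+n)=O(n^{11/8}). \tag{2}
$$

**From triangles to shears.** The *top line* at a vertex of a triangle is the line through that vertex parallel to the opposite side. For a triple counted by $U$, the top line at $a$ is $\{z:[b-z,c-z]=1\}$, which is determined by $(b,c)$. So there are at most $kn^2$ triples whose top line at $a$ is not rich. The same holds at $b$.

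For any remaining triple, let $\theta$ be the direction of $c-a$. Then $\theta\in D_b$, and $T_{b-a}\theta\in D_a$ by (1). Moreover, $(a,b,\theta)$ determines $c$, because $[b-a,c-a]=1$. Let

$$
R=\#\{(a,b,\theta):\ a,b\in S,\ \theta\in D_b,\ T_{b-a}\theta\in D_a\}.
$$

We have shown that

$$
U\le 2kn^2+R. \tag{3}
$$

**Bounding $R$.** There are $N$ pairs $(b,\theta)$ with $b\in S$ and $\theta\in D_b$. For $a,a'\in S$, let $E(a,a')$ count those pairs for which both $T_{b-a}\theta\in D_a$ and $T_{b-a'}\theta\in D_{a'}$. Cauchy–Schwarz over the $N$ pairs gives

$$
R^2\le N\sum_{a,a'\in S}E(a,a'). \tag{4}
$$

Trivially $E(a,a)\le N$. Now fix $a\ne a'$, and let $t_b$ be the number of $\varphi\in D_a$ with $M_b\varphi\in D_{a'}$. The substitution $\varphi=T_{b-a}\theta$ shows that $E(a,a')\le\sum_{b\in S}t_b$. Applying the Lemma to all distinct $\varphi,\psi\in D_a$ and all $\varphi',\psi'\in D_{a'}$ gives

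$$
\sum_{b\in S}t_b(t_b-1)\le 6\,|D_a|^2|D_{a'}|^2 .
$$

Every integer $t\ge0$ satisfies $t\le1+\sqrt{t(t-1)}$. A second use of Cauchy–Schwarz therefore yields

$$
E(a,a')\le n+\sum_{b\in S}\sqrt{t_b(t_b-1)}\le n+\sqrt{6n}\,|D_a|\,|D_{a'}| .
$$

Summing over $a,a'$ in (4) and substituting into (3), we obtain

$$
U\le 2kn^2+\Big(nN^2+n^3N+\sqrt{6n}\,N^3\Big)^{1/2}. \tag{5}
$$

By (2), the three terms in parentheses are $O(n^{30/8})$, $O(n^{35/8})$ and $O(n^{37/8})$. Since $kn^2=n^{37/16}$, we conclude that $U=O(n^{37/16})$. ∎

## 4. A remark on other fields

The proof of (5) uses neither the order nor the topology of $\mathbb R$. It is valid for any $k\ge2$ over any field in which $2\ne0$. The Szemerédi–Trotter theorem holds as stated above in $\mathbb C^2$, by Tóth [7] and Zahl [8]. So the same proof shows that $n$ points in $\mathbb C^2$ determine $O(n^{37/16})$ triples with $[b-a,c-a]=1$.

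## References

1. R. Apfelbaum and M. Sharir, An improved bound on the number of unit area triangles, *Discrete Comput. Geom.* 44 (2010), 753–761. arXiv:1001.4764.
2. A. Dumitrescu, M. Sharir and Cs. D. Tóth, Extremal problems on triangle areas in two and three dimensions, *J. Combin. Theory Ser. A* 116 (2009), 1177–1198. arXiv:0710.4109.
3. P. Erdős and G. Purdy, Some extremal problems in geometry, *J. Combin. Theory Ser. A* 10 (1971), 246–252.
4. J. Pach and M. Sharir, Repeated angles in the plane and related problems, *J. Combin. Theory Ser. A* 59 (1992), 12–22.
5. O. E. Raz and M. Sharir, The number of unit-area triangles in the plane: theme and variation, *Combinatorica* 37 (2017), 1221–1240. arXiv:1501.00379.
6. E. Szemerédi and W. T. Trotter, Extremal problems in discrete geometry, *Combinatorica* 3 (1983), 381–392.
7. Cs. D. Tóth, The Szemerédi–Trotter theorem in the complex plane, *Combinatorica* 35 (2015), 95–126.
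8. J. Zahl, A Szemerédi–Trotter type theorem in $\mathbb R^4$, *Discrete Comput. Geom.* 54 (2015), 513–572.
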